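\documentclass{amsart}
\usepackage{amssymb, enumerate, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cF{\mathcal{F}}
\newcommand\cO{\mathcal{O}}
\newcommand\spec{\operatorname{Spec}}
\newcommand\gal{\operatorname{Gal}}

\begin{document}

\title{Degrees of points on resolutions of rational singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rational point of a variety with quotient singularities lifts to a resolution over an extension of degree bounded in terms of the dimension. For rational singularities, the greatest common divisor of the degrees of such extensions is still bounded. We prove that the least degree is not bounded, in any dimension $\ge 3$, over number fields and $p$-adic fields. More precisely, we determine which conditions on a finite Galois group can govern the lifting of a point with a rational singularity. As a consequence we compute the optimal bound over every PAC field of characteristic $0$. We also prove that a uniform bound does hold for threefolds over $\CC((t))$.
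\end{abstract}

\maketitle

Throughout, $k$ is a field of characteristic $0$ and $K$ is an algebraic closure of $k$. Varieties are geometrically integral.

Let $X$ be a normal variety over $k$, let $x\in X(k)$, and let $\tilde X\to X$ be a resolution of singularities. We say that a field extension $k'/k$, not necessarily algebraic, \emph{splits} $x$ if $x$ lifts to a $k'$-rational point of $\tilde X$. By the Lang--Nishimura lemma, this does not depend on the resolution. We write $\delta(x)$ for the least degree of a finite extension which splits $x$.

For mild singularities, points are easy to split. Following J.~Koll\'ar's proof of Ax's conjecture in characteristic $0$ \cite{kollar-ax}, A.~Hogadi and C.~Xu showed that, if $X$ is log terminal, the fiber over $x$ contains a geometrically irreducible subvariety \cite{hogadi-xu}. In particular $\delta(x)=1$ if $k$ is pseudo algebraically closed (PAC). For quotient singularities, G.~Bresciani and A.~Vistoli related the lifting problem to fields of moduli \cite{bresciani-vistoli}, and Bresciani proved that $\delta(x)$ is bounded in terms of $\dim X$ alone \cite[Theorem 2]{bresciani}.

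All these singularities are rational, and one may ask whether this is enough for a uniform bound. There is some evidence that it is. For rational surface singularities $\delta(x)\le 2$, and in every dimension the greatest common divisor of the degrees of the extensions splitting $x$ is bounded, see Remark~\ref{rmk:evidence}. Over finite fields, the Witt vector analogue of rationality forces rational points to lift \cite{blickle-esnault}.

We prove that the answer is negative in every dimension $\ge 3$. As far as we know, the question has not been treated before.

\begin{theorem}\label{thm:main}
Let $k$ be a number field, and let $n\ge 3$ and $d\ge 1$ be integers. There exist an $n$-dimensional variety $X$ over $k$ with rational singularities and a point $x\in X(k)$, with $X\smallsetminus\{x\}$ smooth, such that:
\begin{enumerate}[(i)]
\item no extension of degree $\le d$ splits $x$, and no solvable extension splits $x$;
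\item every completion of $k$ splits $x$, and the degrees of the finite extensions which split $x$ have greatest common divisor $1$.
\end{enumerate}
\end{theorem}

This is a special case of a classification. A finite group is \emph{hyperelementary} if it has a cyclic normal subgroup whose index is a power of a prime. This property passes to subgroups and quotients. A \emph{family} of subgroups of a finite group is a set of subgroups closed under conjugation and under taking subgroups. If $L/k$ is a finite Galois extension with group $G$ and $k'/k$ is any extension, we write $G_{k'}\subset G$ for the image of the absolute Galois group of $k'$. It is well defined up to conjugation.

\begin{theorem}\label{thm:family}
Let $L/k$ be a finite Galois extension with group $G$, let $\cF$ be a family of subgroups of $G$, and let $n\ge 3$. The following are equivalent.
\begin{enumerate}[(a)]
\item There exist an $n$-dimensional variety $X$ over $k$ with rational singularities and a point $x\in X(k)$ such that an extension $k'/k$ splits $x$ if and only if $G_{k'}\in\cF$.
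\item $\cF$ contains every hyperelementary subgroup of $G$.
\end{enumerate}
If these conditions hold, $X$ can be chosen affine and smooth outside $x$.
\end{theorem}

If $G\notin\cF$, the fiber over such a point contains no geometrically irreducible subvariety, since the function field $k'$ of one would have $G_{k'}=G$. Thus the theorem of Hogadi and Xu fails for rational singularities too.

Let $h(k)$ be the least degree of a finite extension $k'/k$ such that every finite quotient of $\gal(K/k')$ is hyperelementary, with $h(k)=\infty$ if there is no such extension.

\begin{theorem}\label{thm:pac}
For $n\ge 3$, let $\delta_{n}(k)$ be the supremum of $\delta(x)$ over all rational points of $n$-dimensional varieties over $k$ with rational singularities. Then $\delta_{n}(k)\ge h(k)$, with equality if $k$ is PAC. In particular, $\delta_{n}(k)=\infty$ if $k$ is finitely generated over $\QQ$, a $p$-adic field, $\CC(t)$ or $\CC((s))((t))$.
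\end{theorem}

This says nothing about $\CC((t))$, for which $h=1$. For threefolds over such fields the answer turns out to be positive.

\begin{theorem}\label{thm:cyclic}
There exists an absolute constant $c$ such that $\delta_{3}(k)\le c$ whenever $\gal(K/k)$ is procyclic.
\end{theorem}

The geometry behind Theorem~\ref{thm:family} is due to Koll\'ar \cite{kollar-snc}. Building on his work with M.~Kapovich \cite{kapovich-kollar}, he realized every finite $\QQ$-acyclic complex, up to homotopy, as the dual complex of a complex rational singularity. We carry out a version of that construction over $k$, with a prescribed Galois action, and we obtain the actions from L.~Solomon's induction theorem. We do not settle the analogous question for smooth projective varieties with acyclic structure sheaf, see Remark~\ref{rmk:global}.

\section{Dual complexes}\label{sect:dual}

Let $X$ be a variety of dimension $n\ge 1$ with rational singularities, and let $x\in X(k)$. Choose a projective resolution $\pi:\tilde X\to X$ such that $F=\pi^{-1}(x)_{\mathrm{red}}$ is a normal crossing divisor whose $k$-irreducible components are smooth. Since $X$ is normal, $F$ is geometrically connected.

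The \emph{strata} are the connected components of the intersections of irreducible components of $F_{K}$. They index the cells of the \emph{dual complex} $D(F)$, on which $\gal(K/k)$ acts through a finite quotient. Distinct conjugate components of $F_{K}$ are disjoint, so an element which maps a cell to itself fixes it pointwise.

The resolution of $\cO_{F_{K}}$ by the structure sheaves of the strata gives a spectral sequence
\begin{equation}\label{eq:ss}
E_{1}^{a,b}=\bigoplus_{\operatorname{codim}(S,F_{K})=a}H^{b}(S,\cO_{S})\ \Longrightarrow\ H^{a+b}(F_{K},\cO),
\end{equation}
with $E_{2}^{a,0}=H^{a}(D(F),K)$. The next lemma is well known, see \cite[Lemma 2.14]{steenbrink} and \cite{kollar-snc}.

\begin{lemma}\label{lem:acyclic}
We have $H^{i}(F,\cO_{F})=0$ for $i>0$, and $D(F)$ is $\QQ$-acyclic.
\end{lemma}

\begin{proof}
We may assume $k=\CC$. By Hodge theory for normal crossing varieties, the map $H^{i}(F,\CC)\to H^{i}(F,\cO_{F})$ is surjective, and it is injective on the weight $0$ part $H^{i}(D(F),\CC)$. On the other hand $H^{i}(F,\CC)=(R^{i}\pi_{*}\CC)_{x}$, so the map factors through the analytic stalk $(R^{i}\pi_{*}\cO)_{x}$. This stalk vanishes for $i>0$.
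\end{proof}

\begin{corollary}\label{cor:fixed}
If $\gal(K/k)$ acts on $D(F)$ through a hyperelementary group $H$, then some stratum is defined over $k$.
\end{corollary}

\begin{proof}
Let $C=\langle\sigma\rangle\subset H$ be a cyclic normal subgroup such that $H/C$ is a $p$-group. The Lefschetz formula and Lemma~\ref{lem:acyclic} give $\chi(D(F)^{C})=1$. Counting orbits of cells under $H/C$, we get $\chi(D(F)^{H})\equiv 1\pmod p$. Hence $H$ fixes a cell.
\end{proof}

\begin{remark}\label{rmk:evidence}
If $n=2$, then $F_{K}$ is a tree of rational curves, and the Galois group fixes one of them. This curve descends to a conic, so $\delta(x)\le 2$.

In general, $1=\chi(\cO_{F})$ is an alternating sum of Euler characteristics of smooth projective $k$-subschemes of $F$. By Hirzebruch--Riemann--Roch, $F$ has a zero-cycle whose degree is the least common denominator of the Todd polynomials of degree $\le n-1$. For bounds of this kind, see \cite{elw}.
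\end{remark}

\section{Group actions on acyclic complexes}

We need a converse to Corollary~\ref{cor:fixed} in which the complex has dimension $2$, however large the group is. It is an elementary rational analogue of R.~Oliver's constructions \cite{oliver}, and it rests on the following theorem.

\begin{theorem}[{L.~Solomon, \cite[Theorem 8.10]{isaacs}}]\label{thm:solomon}
The trivial character of a finite group $G$ is an integral linear combination of the characters of the permutation representations $\QQ[G/H]$, with $H$ hyperelementary.
\end{theorem}

\begin{corollary}\label{cor:complex}
Let $\cF$ be a family of subgroups of $G$ containing the hyperelementary ones. There exists a finite $\QQ$-acyclic simplicial complex $D$ of dimension $\le 2$, with an action of $G$, such that the stabilizer of every simplex belongs to $\cF$ and every $H\in\cF$ fixes a vertex.
\end{corollary}

\begin{proof}
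By Theorem~\ref{thm:solomon}, there are finite $G$-sets $A$ and $B$ with stabilizers in $\cF$ such that $\QQ[A]\simeq\QQ\oplus\QQ[B]$. Adding the same orbits to both, we may assume that $A$ contains $G/H$ for every $H\in\cF$.

Consider the oriented graph with vertex set $A\sqcup B$ and with two loops at each vertex of $B$, so that its edges form the $G$-set $B\sqcup B$. Add $r$ free orbits of oriented edges, for some $r$, so as to obtain a connected graph $\Gamma$. In the ring of rational representations of $G$,
\[
[H_{1}(\Gamma,\QQ)]=\bigl(2[\QQ[B]]+r[\QQ[G]]\bigr)-\bigl([\QQ[A]]+[\QQ[B]]\bigr)+[\QQ]=r[\QQ[G]].
\]
Hence $H_{1}(\Gamma,\QQ)$ is a free $\QQ[G]$-module of rank $r$.

Choose a basis of this module consisting of integral classes, and represent them by closed edge paths $\gamma_{1},\dots,\gamma_{r}$. For every $g\in G$ and every $i$, attach a disc along $g\gamma_{i}$. The group $G$ permutes the discs freely, and their boundaries form a $\QQ$-basis of $H_{1}(\Gamma,\QQ)$. The resulting $2$-complex is therefore $\QQ$-acyclic, and the stabilizer of each of its points lies in $\cF$. Let $D$ be its second barycentric subdivision, which is a simplicial complex. The stabilizer of a simplex fixes its barycenter, so it lies in $\cF$.
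\end{proof}

\section{Proof of Theorems~\ref{thm:main}, \ref{thm:family} and \ref{thm:pac}}

We first realize a complex by a divisor defined over $k$, and then contract the divisor to a rational point.

\begin{proposition}\label{prop:divisor}
Let $L/k$ be a finite Galois extension with group $G$, let $D$ be a finite $\QQ$-acyclic simplicial $G$-complex of dimension $\le 2$ with vertex set $V$, and let $n\ge 3$. There exist a smooth projective $n$-dimensional variety $Y$ over $k$ and a reduced divisor $Z\subset Y$ with the following properties.
\begin{enumerate}[(i)]
\item $Z_{K}=\bigcup_{v\in V}Z_{v}$ has simple normal crossings, and its dual complex is $D$, compatibly with the Galois action.
\item If $G_{k'}$ fixes $v$, then $Z_{v}$ is defined over $k'$ and its $k'$-points are dense.
\item $H^{0}(Z,\cO_{Z})=k$, and $H^{i}(Z,\cO_{Z})=0$ for $i>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
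It is enough to treat $n=3$, and then to multiply $Y$ and $Z$ by $\PP^{n-3}$.

Since $k$ is infinite, the \'etale $k$-algebra corresponding to the $G$-set $V$ has a primitive element. In other words, there is an equivariant injection $V\to L$, $v\mapsto\theta_{v}$. Consider the planes
\[
P_{v}=\{x_{0}+\theta_{v}x_{1}+\theta_{v}^{2}x_{2}+\theta_{v}^{3}x_{3}=0\}\subset\PP^{3}_{L}.
\]
By the Vandermonde determinant, they are in general position. Their union thus has simple normal crossings, and its dual complex is the $2$-skeleton of the simplex on $V$.

Blow up the points $P_{u}\cap P_{v}\cap P_{w}$ such that $\{u,v,w\}$ is not a simplex of $D$. If $\{u,v\}$ is not an edge of $D$, then all the triple points on the line $P_{u}\cap P_{v}$ have been blown up. The strict transforms of these lines are therefore pairwise disjoint, and each of them meets the strict transforms of only two planes. Blow them up too. Both centers are Galois invariant, so the result descends to a smooth projective threefold $Y$ over $k$. The union of the strict transforms $Z_{v}$ of the planes descends to a divisor $Z$ satisfying (i).

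If $G_{k'}$ fixes $v$, then $P_{v}$ is a plane over $k'$, and $Z_{v}$ is birational to it over $k'$. This proves (ii).

The strata of $Z_{K}$ are rational surfaces, rational curves and points. The spectral sequence \eqref{eq:ss} for $Z$ then gives $H^{i}(Z_{K},\cO)=H^{i}(D,K)$, which proves (iii).
\end{proof}

\begin{proposition}\label{prop:contract}
Let $Y$ be a smooth projective variety over $k$ of dimension $n\ge 2$, and let $Z\subset Y$ be a reduced divisor such that $Z_{K}$ has simple normal crossings. Assume that $H^{0}(Z,\cO_{Z})=k$ and $H^{i}(Z,\cO_{Z})=0$ for $i>0$. There exist a proper birational morphism $W\to X$ of $n$-dimensional varieties and a point $x\in X(k)$ such that:
\begin{enumerate}[(i)]
\item $X$ is affine, has rational singularities and is smooth outside $x$;
\item the reduced fiber over $x$ is isomorphic to $Z$, and $W$ is smooth along a dense open subset of it.
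\end{enumerate}
\end{proposition}

\begin{proof}
By Serre vanishing, there is an ample line bundle $M$ on $Y$ such that $M(Z)$ is very ample and
\begin{equation}\label{eq:vanishing}
H^{i}(Z,M^{j}|_{Z})=0\qquad\text{for all } i>0,\ j\ge 0.
\end{equation}
The case $j=0$ is our assumption. Let $s$ be a section of $\cO(Z)$ with divisor $Z$. By Bertini's theorem, we can choose a section $u$ of $M(Z)$ whose divisor is smooth and transverse to all the strata of $Z_{K}$.

Let $T$ be the total space of $M^{-1}$, and let $t$ be the tautological section of the pullback of $M^{-1}$ to $T$. Define
\[
W=\{s=tu\}\subset T.
\]
The open subset $\{u\neq 0\}$ of $W$ maps isomorphically onto the open subset $\{u\neq 0\}$ of $Y$. Its complement is a line bundle over $\{s=u=0\}$, so it has dimension $n-1$. Hence the hypersurface $W$ is geometrically integral of dimension $n$.

At a geometric point with $u=0$, the equation of $W$ is
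\[
z_{1}\cdots z_{a}=tu,
\]
where $z_{1},\dots,z_{a},u$ are part of a system of local coordinates on $Y$. Thus $W$ is smooth where $t\neq 0$. At the remaining points it is \'etale locally a normal toric variety. In particular, $W$ has rational singularities. The Cartier divisor $\{t=0\}\subset W$ is isomorphic to $Z$, with conormal bundle $M|_{Z}$, and $W$ is smooth along the dense open subset $Z\cap\{u\neq0\}$ of it.

Since $M$ is ample, the morphism $T\to\spec\bigoplus_{j\ge0}H^{0}(Y,M^{j})$ is proper. It contracts the zero section to a point and is an isomorphism elsewhere. Let $f:W\to X=\spec H^{0}(W,\cO_{W})$ be the Stein factorization of its restriction to $W$. Then $X$ is a normal affine variety, $f$ contracts $Z$ to a point $x$, and $f$ induces an isomorphism $W\smallsetminus Z\simeq X\smallsetminus\{x\}$. The point $x$ is rational because $H^{0}(Z,\cO_{Z})=k$.

Let $I$ be the ideal of $Z$ in $W$. We have $I^{j}/I^{j+1}\simeq M^{j}|_{Z}$, so \eqref{eq:vanishing} gives $H^{i}(W,\cO_{W}/I^{j})=0$ for all $i>0$ and all $j$. By the theorem on formal functions, $R^{i}f_{*}\cO_{W}=0$ for $i>0$. Since $W$ has rational singularities, so does $X$.
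\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Assume (b). Apply Corollary~\ref{cor:complex}, Proposition~\ref{prop:divisor} and Proposition~\ref{prop:contract} in turn. Let $\tilde X\to W$ be a resolution which is an isomorphism over the smooth locus; it is a resolution of $X$ too.

Suppose that $k'$ splits $x$. Then $Z$ has a $k'$-point $z$. The set of vertices $v$ with $z\in Z_{v}$ is a simplex of $D$, and it is stable under $G_{k'}$. Hence $G_{k'}\in\cF$.

Conversely, if $G_{k'}\in\cF$, then $G_{k'}$ fixes a vertex $v$. The $k'$-points of $Z_{v}$ are dense, so one of them is a smooth point of $W$. This point lifts to $\tilde X$. We have proved (a) and the last assertion.

Now assume (a), and let $H\subset G$ be hyperelementary. Write $H=C\rtimes P$, where $P$ is a $p$-group and $C$ is cyclic of order prime to $p$. Let $\hat C=\prod_{\ell\mid |C|}\ZZ_{\ell}$, and let $\hat P$ be a free pro-$p$ group mapping onto $P$. For $a\ge1$, the kernel of $\ZZ_{\ell}^{*}\to(\ZZ/\ell^{a})^{*}$ is a pro-$\ell$ group, so the action of $P$ on $C$ lifts to $\hat C$. We get a surjection
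\[
\hat H=\hat C\rtimes\hat P\longrightarrow H.
\]
The Sylow subgroups of $\hat H$ are free. Therefore $\hat H$ has cohomological dimension $\le1$ and is projective \cite[I, \S3.4 and \S5.9]{serre}. It follows that $\hat H\to G$ lifts to a homomorphism $\hat H\to\gal(K/k)$.

Let $k_{1}$ be the fixed field of its image. Then $G_{k_{1}}=H$, and every finite quotient of $\gal(K/k_{1})$ is hyperelementary. By Corollary~\ref{cor:fixed}, the fiber over $x$ of a resolution contains a geometrically irreducible $k_{1}$-variety $S$. The field $k'=k_{1}(S)$ splits $x$. Since $k_{1}$ is algebraically closed in $k'$, we have $G_{k'}=H$. Hence $H\in\cF$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $m>\max(d,4)$. By a theorem of Hilbert, $k$ has a Galois extension with group $G=A_{m}$. Hyperelementary groups are solvable, so Theorem~\ref{thm:family} applies to the family $\cF$ of solvable subgroups of $G$.

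The index of $G_{k'}$ in $G$ is at most $[k':k]$, and every proper subgroup of $A_{m}$ has index at least $m$. Hence $G_{k'}=G$ if $[k':k]\le d$. The same holds if $k'/k$ is solvable, because $A_{m}$ is perfect. This proves (i).

Decomposition groups are solvable, so every completion of $k$ splits $x$. For every prime $p$, the fixed field of a Sylow $p$-subgroup splits $x$ and has degree prime to $p$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pac}]
Let $d<h(k)$. Suppose that every finite quotient of $\gal(K/k)$ has a hyperelementary subgroup of index $\le d$. The sets of such subgroups form an inverse system of non-empty finite sets. A point of the limit gives a closed subgroup of index $\le d$ whose finite quotients are all hyperelementary, contradicting $d<h(k)$.

Hence some finite Galois group $G$ over $k$ has no hyperelementary subgroup of index $\le d$. Theorem~\ref{thm:family}, applied to the family of hyperelementary subgroups of $G$, gives a point with $\delta(x)>d$. Thus $\delta_{n}(k)\ge h(k)$.

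Suppose that $k$ is PAC and that $h(k)$ is finite, and let $k'/k$ realize $h(k)$. The field $k'$ is PAC too \cite[Corollary 11.2.5]{fried-jarden}. For any $X$ and $x$, the stratum given by Corollary~\ref{cor:fixed} over $k'$ then has a $k'$-point. Hence $\delta_{n}(k)\le h(k)$.

Finally, let $k$ be one of the fields in the last assertion, and let $E$ be a finite extension of $k$ containing the sixth roots of unity. Neither $E^{*}/E^{*2}$ nor $E^{*}/E^{*3}$ is cyclic. By Kummer theory, $E$ has a Galois extension with group $(\ZZ/6)^{2}$, which is not hyperelementary. Every finite extension of $k$ is contained in such a field $E$, so $h(k)=\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:cyclic}}

Over a field which is not PAC, a stratum defined over $k$ may have no point of small degree. For threefolds we can control the geometry of the strata. We use freely the classification of surfaces \cite{bhpv}.

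\begin{lemma}\label{lem:surface}
There exists an absolute constant $c_{0}$ such that every smooth projective surface $S$ over $k$ with $p_{g}=q=0$ has a closed point of degree $\le c_{0}$.
\end{lemma}

\begin{proof}
By the Lang--Nishimura lemma, we may assume that $S$ is minimal over $k$.

If $K_{S}$ is not nef, then $S$ is a del Pezzo surface or a conic bundle over a conic. In the first case two general anticanonical curves meet in a non-empty scheme of length at most $9$. In the second case there is a point of degree $\le4$.

If $K_{S}$ is nef and big, then $K_{S}^{2}\le 9$ and $|5K_{S}|$ has no base points. Two general members give a point of degree $\le225$.

In the remaining case, $S_{K}$ has Picard number $10$ and Euler number $12$, and it has a relatively minimal genus one fibration. By Minkowski's bound on finite subgroups of $\mathrm{GL}_{10}(\ZZ)$, the Galois group acts trivially on numerical classes after an extension of bounded degree. It then permutes the fibers. By Kodaira's list, the singular points of the reduced fibers form a non-empty set with at most $12$ elements, and this set is Galois invariant.
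\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
Let $X$ be a threefold with rational singularities, let $x\in X(k)$, and let $F$ be as in \S\ref{sect:dual}. The Galois group acts on $D(F)$ through a cyclic group $\langle\sigma\rangle$. We show that $F$ has a point of degree at most $c=\max(c_{0},48)$.

Write $S$ for the components of $F_{K}$ and $C$ for the one-dimensional strata. By Lemma~\ref{lem:acyclic}, we have $E_{2}^{2,0}=0$ in \eqref{eq:ss}, so the spectral sequence degenerates at $E_{2}$. By the same lemma, $p_{g}(S)=0$ for every $S$, and
\begin{equation}\label{eq:iso}
\bigoplus_{S}H^{1}(S,\cO_{S})\longrightarrow\bigoplus_{C}H^{1}(C,\cO_{C})
\end{equation}
is an isomorphism.

If $q(S)\ge2$, then $\chi(\cO_{S})<0$, so $S$ is birationally ruled over a curve of genus $q(S)$. Every curve of positive genus in $S$ dominates this curve. The Hurwitz formula shows that, for $C\subset S$ with $g(C)>0$ and $q(S)>0$,
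\begin{equation}\label{eq:hurwitz}
g(C)=q(S)\qquad\text{or}\qquad g(C)\ge 2q(S)-1.
\end{equation}
For $q(S)=1$ this is trivially true. In particular $g(C)\ge q(S)$.

Let $\Gamma\subset D(F)$ be the graph whose vertices are the components with $q>0$ and whose edges are the curves $C$ of positive genus lying on two of them. A curve $C$ of positive genus lying on exactly one component with $q>0$ will be called a \emph{leg} at that vertex.

If $\sigma$ fixes a stratum which is a point, a curve of genus $0$ or a surface with $q=0$, we are done, in the last case by Lemma~\ref{lem:surface}. We may therefore assume that $D(F)^{\sigma}=\Gamma^{\sigma}$. Since $\chi(D(F)^{\sigma})=1$, there is a $\sigma$-invariant connected component $\Gamma_{0}$ of $\Gamma$ such that $\chi(\Gamma_{0}^{\sigma})$ is odd.

The isomorphism \eqref{eq:iso} decomposes according to the connected components of $\Gamma$. Hence
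\begin{equation}\label{eq:count}
\sum_{C}g(C)=\sum_{S}q(S),
\end{equation}
where $S$ runs over the vertices of $\Gamma_{0}$ and $C$ over its edges and legs.

Choose a spanning tree of $\Gamma_{0}$, rooted at a vertex where $q$ is minimal, and match each edge of the tree with its endpoint farther from the root. By \eqref{eq:hurwitz} and \eqref{eq:count}, the genera of the legs and of the edges outside the tree add up to at most $\min q$. Each of these genera is at least $\min q$, so there is at most one such curve. This leaves three cases.

{\bf Case 1: there is exactly one leg.} This leg is fixed by $\sigma$, and so is the component with $q=0$ which contains it. We have excluded this.

{\bf Case 2: there is exactly one edge outside the tree.} Then $\Gamma_{0}$ is homotopy equivalent to a circle. By the Lefschetz formula $\chi(\Gamma_{0}^{\sigma})$ is $0$ or $2$, a contradiction.

{\bf Case 3: $\Gamma_{0}$ is a tree without legs.} Call a leaf $S$ \emph{superfluous} if its edge has genus $q(S)$. A tree satisfying \eqref{eq:count} has at least one edge, and if it has only one edge then it has no superfluous leaf. Removing all superfluous leaves at once thus gives a $\sigma$-invariant tree which still satisfies \eqref{eq:count}. Repeating this, we reach such a tree $\Gamma_{1}$ with no superfluous leaves.

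Given a root $R$ of $\Gamma_{1}$, let $S_{C}$ be the endpoint of the edge $C$ farther from $R$, and define the \emph{excess} $e(C)=g(C)-q(S_{C})\ge0$. By \eqref{eq:hurwitz} and \eqref{eq:count}:
\begin{itemize}
\item the excesses add up to $q(R)$;
\item if $e(C)>0$, then $e(C)\ge q(S_{C})-1$;
\item the edge of every leaf other than $R$ has positive excess.
\end{itemize}
Let $S_{0}$ be a vertex of $\Gamma_{1}$ such that $q_{0}=q(S_{0})$ is minimal.

Suppose that $q_{0}\le3$, and take $R=S_{0}$. There are at most $4$ leaves. A leaf $S\neq S_{0}$ has $q(S)\le4$, and its edge $C$ satisfies $2\le g(C)\le7$. The curve $C$ is defined over an extension of degree $\le4$, over which it has an effective canonical divisor of degree $\le12$. This gives a point of degree $\le48$.

Suppose now that $q_{0}\ge4$. Every positive excess is at least $q_{0}-1$, and $2(q_{0}-1)>q_{0}+1$. Hence, if $q(R)\le q_{0}+1$, exactly one edge has positive excess. Taking $R=S_{0}$, we see that $\Gamma_{1}$ is a path with ends $S_{0}$ and $S_{1}$, and that $q(S_{1})\le q_{0}+1$. Taking $R=S_{1}$, we see that the edge $C_{0}$ at $S_{0}$ has genus
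\[
g(C_{0})=q_{0}+q(S_{1})\in\{2q_{0},\,2q_{0}+1\}.
\]
Let $S_{0}\to B$ be the Albanese fibration, so that $g(B)=q_{0}$. The map $C_{0}\to B$ is not an isomorphism. Its degree is less than $3$, because $3(2q_{0}-2)>4q_{0}\ge 2g(C_{0})-2$. It is therefore a double cover with $2$ or $4$ ramification points. The stabilizer of $S_{0}$ in $\gal(K/k)$ has index at most $2$ and permutes these points. This gives a point of degree $\le8$.
\end{proof}

\begin{remark}\label{rmk:global}
The global counterpart of a rational singularity is a smooth projective variety $Y$ with $H^{i}(Y,\cO_{Y})=0$ for $i>0$. One may ask whether such a variety has a closed point of degree bounded in terms of $\dim Y$. Lemma~\ref{lem:surface} gives a positive answer for surfaces.

Corollary~\ref{cor:complex} and Proposition~\ref{prop:divisor} show that the answer is negative for projective surfaces with normal crossings. However, we see no reason for these surfaces to be smoothable, and our methods do not decide the question for smooth varieties of dimension $\ge3$. We also do not know whether Theorem~\ref{thm:cyclic} holds in dimension $\ge4$: a positive answer for $\CC((t))$ would imply one for the global question over that field, by taking cones.
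\end{remark}

\end{document}
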